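# Faithful interval nets: a complete criterion, and the exact dimension gap for Cantor series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albeverio, Ivanenko, Lebid and Torbin characterised the Cantor series whose cylinders compute the Hausdorff dimension of every set. We give an explicit necessary and sufficient condition for all $\widetilde Q$-expansions, with arbitrary weights and finite or infinite alphabets, together with sharp quantitative bounds. We also characterise faithfulness for arbitrary nets of intervals. Finally, for each Cantor series we find all possible pairs of Hausdorff dimension and cylinder dimension.

## 1. Setting and previous results

A *net* $\Phi$ consists of families $\mathcal P_0=\{(0,1)\},\mathcal P_1,\mathcal P_2,\dots$ of nonempty open intervals, called the *cylinders* of rank $0,1,2,\dots$, with the following properties.

- The members of $\mathcal P_k$ are disjoint and cover $[0,1]$ up to a countable set.
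- Each cylinder of rank $k+1$ lies in one of rank $k$, its *parent*. Each cylinder has at least two, and possibly infinitely many, *children*.
- The largest length in $\mathcal P_k$ tends to $0$.

Any two cylinders are nested or disjoint. Let $X$ be the co-countable set of points $x$ that lie in a cylinder $\Delta_k(x)$ of every rank $k$. For $E\subset[0,1]$ put
$$M^s(E)=\inf\Big\{\sum_j|D_j|^s:\ D_j\text{ cylinders},\ E\cap X\subset\bigcup_jD_j\Big\},\qquad \dim_\Phi E=\inf\{s>0:M^s(E)=0\}.$$
This is the dimension $\dim_H(E,\Phi)$ of [1], since endpoint conventions affect only countable sets. It is countably stable, and $\dim_HE\le\dim_\Phi E\le1$. The net is *faithful* if $\dim_\Phi E=\dim_HE$ for every $E$.

We use the mass distribution principle: if a non-atomic measure $\nu$ satisfies $\nu(D)\le K|D|^s$ for all cylinders $D$, then $M^s(E)\ge\nu(E)/K$ for Borel sets $E$.

For each $k\ge1$ let $(q_{ik})_i$ be a positive probability vector with $n_k\in\{2,3,\dots,\infty\}$ entries. Put
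$$q_k=\max_iq_{ik},\qquad m_k=q_1\cdots q_k,\qquad m_0=1,$$
and assume $m_k\to0$. In a *$\widetilde Q$-net* [3], the children of each cylinder $D$ of rank $k-1$ have lengths $q_{ik}|D|$. We allow them to appear in any order. *Cantor series* are the case $q_{ik}=1/n_k$, and there we write
$$N_k=n_1\cdots n_k,\qquad C=\limsup_{k\to\infty}\frac{\log n_k}{\log N_{k-1}}\in[0,\infty].$$

The best previous results known to me are these.

- **Cantor series.** The net is faithful if and only if $C=0$ [1]. For $0<C<\infty$, that paper constructs a set with $\dim_H\le\frac2{2+C}$ and $\dim_\Phi\ge\frac{4+C}{4+3C}$. See [10] for an information-theoretic proof of the criterion and [12] for special classes of sequences.
- **One repeated infinite vector**, $q_{ik}=p_i$. After partial results in [2], Liu and Zhang [8] proved that faithfulness is equivalent to the following: whenever $0<\delta<\alpha<1$, one has $\sum_{i=n}^{n+M}p_i^\alpha\le(\sum_{i=n}^{n+M}p_i)^{\alpha-\delta}$ for all large $n,M$.
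- **A fixed finite alphabet.** Ibragim and Torbin [7] proved faithfulness when $\sup_j\sum_k(q_{j+1}\cdots q_{j+k})^\delta<\infty$ for all $\delta>0$.
- **General $\widetilde Q$-nets.** In 2026 Torbin and Vasylenko [11] proved sufficient conditions and left a necessary and sufficient condition as a conjecture.
- **Arbitrary families.** Lemma 1 of [1] reformulates faithfulness as an inequality between the net and Hausdorff measures of all sets.

Theorem A below solves the characterisation problem for $\widetilde Q$-nets. I have not seen the full text of [11], so I make no claim about whether the answer has the form conjectured there.

## 2. New results

For a $\widetilde Q$-net and $0<\sigma\le1$ define
$$A_k(\sigma)=m_{k-1}^\sigma\Big(\sum_iq_{ik}^\sigma-1\Big),\qquad \tau=\inf\Big\{\sigma:\ \sum_{k>K}A_k(\sigma)<\infty\text{ for some }K\Big\}.$$
Each $A_k$ is non-increasing and $A_k(1)=0$, so $\tau\in[0,1]$.

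**Theorem A.** *A $\widetilde Q$-net is faithful if and only if $\tau=0$. More precisely:*

*(i) Every $E\subset[0,1]$ satisfies $1-\dim_\Phi E\ge(1-\tau)(1-\dim_HE)$.*

*(ii) If $1-\tau<\theta<1$, then for every sufficiently small $s>0$ there is a compact set $E$ with $\dim_\Phi E=s$ and $\dim_HE\le\theta s$.*

In particular, when all alphabets are finite, faithfulness is equivalent to
$$\sum_{k=1}^\infty(q_1\cdots q_{k-1})^\sigma\Big(\sum_iq_{ik}^\sigma-1\Big)<\infty\qquad\text{for every }\sigma\in(0,1).$$

For an arbitrary net, call a nonzero Borel measure $\mu$ on $X$ a *Frostman measure* if there is $a\in(0,1]$ with $\mu(D)\le|D|^a$ for all cylinders $D$.

**Theorem B.** *A net is faithful if and only if every Frostman measure $\mu$ satisfies*
$$\lim_{k\to\infty}\frac{\log\mu(\Delta_{k+1}(x))}{\log\mu(\Delta_k(x))}=1\quad\text{for }\mu\text{-almost every }x.\tag{1}$$
*If the net is not faithful, the conclusion of Theorem A(ii) holds for some $\theta<1$.*

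For a Cantor series and Lebesgue measure, (1) is exactly the condition $C=0$.

**Corollary.** *Let $\phi$ be an isomorphism between the trees of cylinders of nets $\Phi$ and $\Phi'$, with $|\phi(D)|\le K|D|^c$ for some $K,c>0$. If $\Phi$ is faithful, so is $\Phi'$. Thus faithfulness does not depend on the order of children, and it is preserved by Hölder continuous homeomorphisms of $[0,1]$.*

**Theorem C.** *For a Cantor series put $\ell(s)=\dfrac{s}{1+C(1-s)}$, with $\ell\equiv0$ if $C=\infty$. Then*
$$\{(\dim_HE,\dim_\Phi E):E\subset[0,1]\}=\{(t,s):0\le s\le1,\ \ell(s)\le t\le s\}.$$
*Every such pair is attained by a compact set.*

### Examples and sharpness

Fix indices $i_k$ with $q_{i_kk}=q_k$, and put
$$B_k(\sigma)=\sum_{i\ne i_k}(m_{k-1}q_{ik})^\sigma=A_k(\sigma)+m_{k-1}^\sigma-m_k^\sigma .$$
The extra terms telescope, so $B_k$ may replace $A_k$ in the definition of $\tau$.

1. For Cantor series, $B_k(\sigma)=(n_k-1)N_k^{-\sigma}$. Since $N_k\ge2^k$, we get $\tau=\limsup\log n_k/\log N_k=C/(1+C)$, read as $1$ if $C=\infty$. So Theorem A contains the theorem of [1].
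2. For $0<C<\infty$ we have $\ell(s)\ge(1-\tau)s$, and $(1-s)/(1-\ell(s))\to1-\tau$ as $s\to1$. By Theorem C, **the constant $1-\tau$ is optimal in both parts of Theorem A**, for every $\tau\in(0,1)$.
3. If $q_{ik}=p_i$, the criterion reduces to $\sum_ip_i^\sigma<\infty$ for all $\sigma>0$. The theorem of [7] follows from $B_k(\sigma)\le n_km_k^\sigma$.
4. Two-letter expansions can be non-faithful. The vectors $(\frac1{k+1},\frac k{k+1})$ give $B_k(\sigma)=(k(k+1))^{-\sigma}$, so $\tau=\frac12$.
5. No criterion can depend only on $(n_k)$ and $(q_k)$. Take $n_k=2^k+1$. The vectors $(\frac12,2^{-k-1},\dots,2^{-k-1})$ give $\tau=\frac12$, whereas $(\frac12,\frac14,\dots,2^{1-n_k},2^{1-n_k})$ give $\tau=0$.

**Sources of the methods.** Section 3 refines the covering along two endpoint chains used in [2, 7]. The use of many small children in a short interval to prove non-faithfulness goes back to Peres (see [1, 2]). Step 2 of Section 4 is a standard discrete Frostman selection. The end of Section 5 is in the spirit of the mass transference principle [4]. The two digit arrangements in Section 7 are modelled on the extremal Moran sets of [5].

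## 3. Proof of Theorem A(i)

We may assume $\tau<1$ and $\dim_HE<1$. Fix $\sigma\in(\tau,1)$ and $t\in(\dim_HE,1)$, and choose $K$ with $S=\sum_{k>K}A_k(\sigma)<\infty$. By countable stability we may assume that $E$ lies in one cylinder $D_0$ of rank $K$.

Let $I$ be a closed interval of length $r\in(0,|D_0|)$. Among the maximal cylinders in $D_0$ of length at most $r$, let $\mathcal C$ consist of those that meet $I$. They are disjoint, cover $I\cap E\cap X$, and have total length at most $3r$. The parent of each of them meets $I$ and is longer than $I$, so it contains an endpoint of $I$.

Fix an endpoint that lies in $D_0$. The cylinders in $D_0$ that contain it and are longer than $r$ form a finite chain $D_0\supset\dots\supset D_n$, with $|D_j|\le m_{K+j}$. The sum of $|P|^\sigma$ over those children $P$ of members of the chain that are not themselves in the chain equals
$$|D_0|^\sigma+\sum_{j=0}^n|D_j|^\sigma\Big(\sum_iq_{i,K+j+1}^\sigma-1\Big)\le1+S.$$
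Hence $\sum_{P\in\mathcal C}|P|^\sigma\le2+2S$. With $s=t+(1-t)\sigma$, Hölder's inequality gives
$$M^s(I\cap E)\le\sum_{P\in\mathcal C}|P|^s\le(3r)^t(2+2S)^{1-t}.$$
Since $\mathcal H^t(E)=0$, it follows that $M^s(E)=0$. Let $t\downarrow\dim_HE$ and $\sigma\downarrow\tau$. ∎

## 4. Constructing sets with a dimension gap

In this section $\Phi$ is any net. The *pieces* of a cylinder $Q$ are the maximal cylinders $P\subset Q$ with $|P|\le|Q|/2$. They are disjoint and cover $Q\cap X$. Every cylinder that strictly contains a piece of $Q$ is longer than $|Q|/2$.

For $x\in X$ put $Q_0(x)=(0,1)$, and let $Q_{n+1}(x)$ be the piece of $Q_n(x)$ containing $x$. The family $\mathcal G_n=\{Q_n(x):x\in X\}$ consists of disjoint cylinders of length at most $2^{-n}$.

**Proposition.** *Let $0<s\le1$ and $\eta>0$. Let $w$ be a weight on cylinders, not identically zero, with $0\le w(D)\le|D|^s$. Call a cylinder $Q$* crowded *if*
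$$\sum_{P\text{ a piece of }Q}w(P)\ge|Q|^{s-\eta}.$$
*Assume the following.*

**(H)** *For every cylinder $\Delta$ with $w(\Delta)>0$ and every $\varepsilon>0$, there is a finite union $U\subset\Delta$ of crowded cylinders of length less than $\varepsilon$ such that $M^s(U)\ge w(\Delta)/2$.*

*Then some compact set $E$ has $\dim_\Phi E=s$ and $\dim_HE\le s/(1+\eta)$.*

**Proof.** *Step 1: a short group of pieces.* Let $Q$ be crowded with $|Q|^{-\eta}\ge4$, and put $g=\lceil|Q|^{-\eta}/4\rceil$. Then $2g<|Q|^{-\eta}$, so some finite family of pieces of positive weight has total weight greater than $2g|Q|^s$.

Read these pieces from left to right, closing a group whenever its weight reaches $|Q|^s$. Each group has weight less than $2|Q|^s$, so at least $g$ groups are formed. Their convex hulls are disjoint. Hence one group $\mathcal B(Q)$ lies in a closed interval $I_Q$, with
$$W_Q:=\sum_{P\in\mathcal B(Q)}w(P)\ge|Q|^s,\qquad|I_Q|\le4|Q|^{1+\eta}.\tag{2}$$

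*Step 2: one stage of the construction.* Let $w(\Delta)>0$ and $\varepsilon^{-\eta}\ge4$. Write the set $U$ from (H) as the union of a finite disjoint family $\mathcal U$ of crowded cylinders shorter than $\varepsilon$. Choose a maximal subfamily $\mathcal Q\subset\mathcal U$ such that
$$\sum_{Q\in\mathcal Q,\ Q\subset D}|Q|^s\le2|D|^s\quad\text{for every cylinder }D.\tag{3}$$
Call $D$ *full* if the left side of (3) is at least $|D|^s$. Members of $\mathcal Q$ are full. By maximality, every other member of $\mathcal U$ lies in a full cylinder. So the maximal full cylinders are disjoint and cover $U$, and $T=\sum_{Q\in\mathcal Q}|Q|^s$ satisfies
$$w(\Delta)/2\le M^s(U)\le T\le2.$$

The *successors* of $\Delta$ are the cylinders $P\in\mathcal B(Q)$ with $Q\in\mathcal Q$. Give them the probabilities
$$p(P)=\frac{|Q|^s}{T}\cdot\frac{w(P)}{W_Q}.$$
We claim that for every successor $P$ and every cylinder $D$,
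$$p(P)\le\frac{2w(P)}{w(\Delta)},\qquad\sum_{P\subset D}p(P)\le\frac{4|D|^s}{w(\Delta)}.\tag{4}$$
The first bound follows from (2). For the second, we may assume that $D$ contains a successor. There are three cases.

- If $D$ is a successor, use the first bound.
- If $D$ strictly contains a successor and lies in some $Q\in\mathcal Q$, then $|D|>|Q|/2$. The sum is at most $|Q|^s/T\le2|D|^s/T$.
- Otherwise $D$ contains every $Q\in\mathcal Q$ that it meets, and (3) bounds the sum by $2|D|^s/T$.

*Step 3: iteration.* Choose a cylinder $P_0$ with $w(P_0)>0$ and put $\mathcal E_0=\{P_0\}$. Let $\mathcal E_n$ be the finite family of successors of the members of $\mathcal E_{n-1}$, constructed with $\varepsilon=\varepsilon_n$ so small that
$$\varepsilon_n^{-\eta}\ge4,\qquad\varepsilon_n\le2^{-n^2},\qquad2\,(\#\mathcal E_{n-1})\,\varepsilon_n^{1/n}\le1/n.$$
Put $E=\bigcap_n\bigcup_{P\in\mathcal E_n}\overline P$.

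Fix $u>s$. The crowded cylinders $Q$ selected at stage $n$ cover $E\cap X$. Since $T\le2$, they satisfy $\sum|Q|^u\le1/n$ once $s+1/n\le u$. The corresponding intervals $I_Q$ cover $E$, and (2) gives $\sum|I_Q|^{u/(1+\eta)}\le4^u/n$. Thus $\dim_\Phi E\le s$ and $\dim_HE\le s/(1+\eta)$.

For the lower bound, choose a random sequence of successors $P_0\supset P_1\supset\cdots$ using the probabilities $p$. Let $\nu$ be $w(P_0)$ times the law of the point $\bigcap_n\overline{P_n}\in E$. By (4) and induction,
$$w(P_0)\Pr(P_n=P)\le2^nw(P)\le2^{n-sn^2}\qquad(P\in\mathcal E_n).$$
A point lies in the closures of at most two members of $\mathcal E_n$. So $\nu$ has no atoms, and $\nu(P)=w(P_0)\Pr(P_n=P)$.

Given a cylinder $D\subset P_0$, let $n$ be the largest integer such that $D$ lies in a member of $\mathcal E_n$. Then $D$ contains each member of $\mathcal E_{n+1}$ that it meets, so (4) gives $\nu(D)\le2^{n+2}|D|^s$. Since $|D|\le2^{-n^2}$, for each $\delta>0$ we have $\nu(D)\le K_\delta|D|^{s-\delta}$ with $K_\delta$ independent of $D$. For cylinders not contained in $P_0$, the bound $\nu(D)\le|D|^s$ is immediate. Hence $\dim_\Phi E\ge s$. ∎

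## 5. Proof of Theorem A(ii)

Put $\eta=1/\theta-1$. Choose $\sigma$ with $1-\theta<\sigma<\tau$, so that $\eta<\sigma/(1-\sigma)$. Choose $\kappa\in(0,1)$ with $(1+\kappa)\eta<\sigma/(1-\sigma)$, and set
$$L=2\eta+4,\qquad\alpha=\kappa/L<1/4.$$
Let $s>0$ be any number small enough that
$$s<\sigma,\qquad4s\le\alpha,\qquad\frac{(1-s)\sigma}{1-\sigma}\ge(1+\kappa)\eta.$$
It suffices to verify (H) for $w(D)=|D|^s$.

For a cylinder $Q$ of rank $k$ put
$$Z_k(u)=\sum_{P\text{ a piece of }Q}(|P|/|Q|)^u\in(0,\infty].$$
This depends only on $k$ and $u$, and $Z_k(1)=1$. The cylinder $Q$ is crowded exactly when $Z_k(s)\ge|Q|^{-\eta}$.

**Claim 1.** *For infinitely many $k$, every cylinder of rank $k$ and length at least $m_k^{1+\kappa}$ is crowded.*

Let $H_0=(0,1)$, and let $H_k$ be the child of $H_{k-1}$ with index $i_k$, so that $|H_k|=m_k$. Put $k_0=0$, and let $k_{n+1}$ be the least $k$ with $m_k\le m_{k_n}/2$.

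If $k_n<k\le k_{n+1}$ and $i\ne i_k$, then $q_{ik}\le1/2$ and $|H_{k-1}|>m_{k_n}/2$. So the $i$-th child of $H_{k-1}$ is a piece of $H_{k_n}$, and its length is at most $2^{-n}$. For $\sigma<\sigma'<\tau$ this gives
$$\sum_{k_n<k\le k_{n+1}}B_k(\sigma')\le2^{-n(\sigma'-\sigma)}\,m_{k_n}^\sigma Z_{k_n}(\sigma).$$
Every tail of $\sum B_k(\sigma')$ diverges. Hence $m_k^\sigma Z_k(\sigma)\ge1$ for infinitely many $k$.

Hölder's inequality and $Z_k(1)=1$ give $Z_k(\sigma)\le Z_k(s)^{(1-\sigma)/(1-s)}$. For the ranks just found,
$$Z_k(s)\ge m_k^{-\sigma(1-s)/(1-\sigma)}\ge m_k^{-(1+\kappa)\eta}.$$
This proves Claim 1. Call these ranks *special*.

Call a cylinder $D$ *good* if it contains a crowded cylinder $D^*$ with $|D^*|^{2s}\ge|D|$. Crowded cylinders are good, because $2s\le1$.

**Claim 2.** *Lebesgue-almost every point lies in arbitrarily short good cylinders.*

Let $k$ be special and put $\rho=m_k^\alpha$. Take $k$ large enough that $m_k\le\rho/2$. Consider the non-crowded cylinders $R\in\bigcup_n\mathcal G_n$ with $|R|>\rho$. There are at most $\rho^{-1}(1+\log_2(1/\rho))$ of them. Let $Y_k$ be the union of their pieces of length less than $\rho^L$. Each such $R$ contributes total length at most
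$$\rho^{L(1-s)}\sum_{P\text{ a piece of }R}|P|^s\le\rho^{L/2}|R|^{s-\eta}\le\rho^{L/2-\eta}=\rho^2.$$
So the Lebesgue measure of $Y_k$ tends to $0$. By Fatou's lemma, almost every $x\in X$ lies outside $Y_k$ for infinitely many special $k$.

For such $x$ and $k$, choose $n$ with $|Q_{n+1}(x)|\le\rho<|Q_n(x)|$. If $Q_n(x)$ is crowded, it is good. Otherwise $D=Q_{n+1}(x)$ satisfies $\rho^L\le|D|\le\rho$. The parent of $D$ is longer than $\rho/2\ge m_k$, so $D$ has some rank $j\le k$. Passing repeatedly to a longest child, we reach a cylinder $D^*\subset D$ of rank $k$ with
$$|D^*|=|D|\,m_k/m_j\ge\rho^Lm_k=m_k^{1+\kappa}.$$
It is crowded by Claim 1, and $|D^*|^{2s}\ge m_k^{4s}\ge\rho\ge|D|$. So $D$ is good. Since $n\to\infty$ as $k\to\infty$, Claim 2 follows.

**Verification of (H).** Given $\Delta$ and $\varepsilon$, decrease $\varepsilon$ so that $\varepsilon^s\le|\Delta|^{1-s}$. By Claim 2 there are finitely many disjoint good cylinders $D_j\subset\Delta$, each shorter than $\varepsilon$, with $\sum|D_j|\ge|\Delta|/2$. Put $U=\bigcup_jD_j^*$.

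Let $\lambda$ be the measure that spreads the mass $|D_j||\Delta|^{s-1}$ uniformly over $D_j^*$, for each $j$. This mass is at most $|D_j^*|^{2s}|\Delta|^{s-1}\le|D_j^*|^s$. If a cylinder $V$ lies in some $D_j$, then
$$\lambda(V)\le|D_j^*|^s\min\{1,|V|/|D_j^*|\}\le|V|^s.$$
Otherwise $V$ contains every $D_j$ that it meets, and $\lambda(V)\le|V\cap\Delta|\,|\Delta|^{s-1}\le|V|^s$. Therefore $M^s(U)\ge\lambda(U)\ge|\Delta|^s/2$.

The Proposition now gives (ii). Parts (i) and (ii) together show that the net is faithful exactly when $\tau=0$. ∎

## 6. Proof of Theorem B and the Corollary

### Preliminaries

For any finite measure $\nu$ on $X$, the Borel–Cantelli lemma and the bound $\sum_{Q\in\mathcal G_n}|Q|^2\le2^{-n}$ show that $\nu$-almost every $x$ satisfies
$$\nu(Q_n(x))\ge|Q_n(x)|^2\quad\text{for all large }n.\tag{5}$$

**Lemma 1.** *For a Frostman measure $\mu$, condition (1) is equivalent to*
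$$\lim_{n\to\infty}\frac{\log\mu(Q_{n+1}(x))}{\log\mu(Q_n(x))}=1\quad\text{for }\mu\text{-almost every }x.\tag{6}$$

**Proof.** For every $k$ there is $n$ with $Q_n(x)\supset\Delta_k(x)\supset\Delta_{k+1}(x)\supset Q_{n+1}(x)$. So (6) implies (1).

Conversely, let $R_n(x)$ be the parent of $Q_{n+1}(x)$. For $Q\in\mathcal G_n$, the cylinders in $Q$ longer than $|Q|/2$ form a finite chain, and this chain includes $R_n(x)$ for every $x\in Q\cap X$. Hence the points $x\in Q\cap X$ with $\mu(R_n(x))\le n^{-2}\mu(Q)$, if there are any, all lie in one cylinder of mass at most $n^{-2}\mu(Q)$. Sum over $Q$ and apply Borel–Cantelli. For almost every $x$ and all large $n$,
$$n^{-2}\mu(Q_n(x))<\mu(R_n(x))\le\mu(Q_n(x))\le2^{-an}.$$
Thus $\log\mu(R_n(x))/\log\mu(Q_n(x))\to1$. Condition (1) gives $\log\mu(Q_{n+1}(x))/\log\mu(R_n(x))\to1$, and (6) follows. ∎

Let $\Omega$ be the set of infinite branches of the tree of cylinders. Define the distance between two distinct branches to be the length of their last common cylinder. Then $\Omega$ is a complete separable ultrametric space.

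Identify $x\in X$ with its branch. The closures of the cylinders of any branch meet in one point. At most two branches give the same point, and a point of $X$ is given only by its own branch. Hence $\Omega\setminus X$ is countable. The two Borel structures on $X$ agree, since both are generated by the cylinders.

**Lemma 2.** *If $E\subset X$ is Borel and $M^s(E)>0$, then $E$ carries a nonzero measure $\mu$ with $\mu(D)\le|D|^s$ for all cylinders $D$.*

**Proof.** A subset of $\Omega$ of diameter $r>0$ consists of branches through one cylinder of length $r$. So $E$ has positive $s$-dimensional Hausdorff measure in $\Omega$. We apply two published results.

- An analytic subset of a complete separable metric space with positive $\mathcal H^s$-measure has a compact subset of positive $\mathcal H^s$-measure (Howroyd [6]).
- A compact metric space of positive $\mathcal H^s$-measure carries a nonzero Borel measure with $\mu(S)\le(\operatorname{diam}S)^s$ for all Borel sets $S$ (Frostman's lemma, [9, Theorem 8.17]).

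The branches through $D$ form a set of diameter at most $|D|$, so the resulting measure is as required. ∎

### Sufficiency

Assume (1) for all Frostman measures, and suppose that $\dim_HE<t<s<\dim_\Phi E$. Enlarge $E$ to a $G_\delta$ set of the same Hausdorff dimension and intersect it with $X$. Let $\mu$ be given by Lemma 2, and put $\varepsilon=(s-t)/3$.

By (5) and (6), there are an integer $N$, a cylinder $R\in\mathcal G_N$ and a Borel set $F\subset E\cap R$ with $\mu(F)>0$ such that
$$\mu(Q_{n+1}(x))\ge\mu(Q_n(x))^{1+\varepsilon}\ge\mu(Q_n(x))\,|Q_n(x)|^{2\varepsilon}>0\qquad(x\in F,\ n\ge N).$$

Let $I$ be a closed interval of length $r\in(0,|R|)$. For $x\in F\cap I$ choose $n\ge N$ with $|Q_{n+1}(x)|\le r<|Q_n(x)|$.

The cylinder $Q=Q_n(x)$ contains an endpoint of $I$, and $n<\log_2(1/r)$. So there are at most $2(1+\log_2(1/r))$ possibilities for $Q$. The piece $P=Q_{n+1}(x)$ has $\mu(P)\ge r^{2\varepsilon}\mu(Q)$, so for each $Q$ there are at most $r^{-2\varepsilon}$ possibilities for $P$. Also $\mu(P)\le r^s$. Therefore
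$$\mu(F\cap I)\le2(1+\log_2(1/r))\,r^{s-2\varepsilon}=O(r^t).$$
This gives $\dim_HE\ge t$, a contradiction.

### Necessity

Suppose that (1) fails for a Frostman measure $\mu$ with exponent $a$. By Lemma 1 there is $\delta>0$ such that
$$F=\{x:\mu(Q_{n+1}(x))\le\mu(Q_n(x))^{1+\delta}\text{ for infinitely many }n\}$$
has positive measure. Put $\nu=\mu|_F$ and $b=a\delta/2$. Call a piece $P$ of $Q$ *light* if $\nu(P)\le\nu(Q)|Q|^b$.

By martingale convergence, $\nu(Q_n(x))/\mu(Q_n(x))\to1$ for $\nu$-almost every $x$. For such $x\in F$, infinitely many $n$ satisfy
$$\nu(Q_{n+1}(x))\le\mu(Q_n(x))^{1+\delta}\le2\nu(Q_n(x))|Q_n(x)|^{2b}.$$
So $Q_{n+1}(x)$ is a light piece of $Q_n(x)$ infinitely often.

Call $Q$ *rich* if its light pieces have total $\nu$-mass at least $\nu(Q)|Q|^{b/4}$. The light pieces of the non-rich members of $\mathcal G_n$ have total mass at most $2^{-nb/4}$. By Borel–Cantelli and (5), $\nu$-almost every point lies in arbitrarily short rich cylinders $Q$ with $\nu(Q)\ge|Q|^2$.

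Let $0<\beta\le\min\{1/2,b/16\}$. Every such $Q$ satisfies
$$\sum_{P\text{ light}}\nu(P)^\beta\ge\nu(Q)|Q|^{b/4}\big(\nu(Q)|Q|^b\big)^{\beta-1}\ge|Q|^{2\beta-b/4}\ge|Q|^{-b/8}.$$
Take $w(D)=\nu(D)^\beta$, $s=a\beta$ and $\eta=b/8$. Then $w(D)\le|D|^s$, and these cylinders $Q$ are crowded.

Given $\Delta$ with $w(\Delta)>0$ and $\varepsilon>0$, we can therefore find a finite union $U\subset\Delta$ of crowded cylinders shorter than $\varepsilon$ with $\nu(U)\ge\nu(\Delta)/2$. Every cover of $U\cap X$ by cylinders $V_j$ satisfies
$$\sum_j|V_j|^s\ge\sum_j\nu(V_j)^\beta\ge\nu(U)^\beta\ge w(\Delta)/2.$$
So (H) holds. For every small $s>0$, the Proposition gives a compact set $E$ with $\dim_\Phi E=s$ and $\dim_HE\le s/(1+b/8)$. ∎

### Proof of the Corollary

A Frostman measure for $\Phi'$ has no atoms. Through the common branch space it therefore defines a measure $\mu$ on $X$, and $\mu(D)\le|\phi(D)|^a\le K^a|D|^{ac}$. A constant multiple of $\mu$ is a Frostman measure for $\Phi$, so it satisfies (1). Constant factors do not affect (1), so the original measure satisfies (1) for $\Phi'$. By Theorem B, $\Phi'$ is faithful. ∎

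## 7. Proof of Theorem C

**The inequality.** We must show $\dim_HE\ge\ell(\dim_\Phi E)$, and we may assume $C<\infty$ and $\dim_\Phi E>0$. Fix $c>C$ and $0<s<\dim_\Phi E$, and put $t=s/(1+c(1-s))$.

Let $I$ be an interval of length $r$, with $1/N_k\le r<1/N_{k-1}$. For small $r$ we have $N_k\le N_{k-1}^{1+c}$. The interval meets at most two cylinders of rank $k-1$, and at most $3rN_k$ of rank $k$. Hence
$$M^s(I)\le3\min\big\{N_{k-1}^{-s},\ rN_{k-1}^{(1+c)(1-s)}\big\}\le3r^t.$$
The last step uses $\min\{y,z\}\le y^{1-t}z^t$ and $s(1-t)=t(1+c)(1-s)$. Since $M^s(E)>0$, we get $\mathcal H^t(E)>0$. Let $s\uparrow\dim_\Phi E$ and $c\downarrow C$.

**Sets with prescribed cylinder dimension.** Fix $0<u<1$. Define
$$J_0=1,\qquad d_k=\lceil N_k^u/J_{k-1}\rceil,\qquad J_k=d_kJ_{k-1}.$$
Clearly $J_k\ge N_k^u$. Also $J_k\le2N_k^u$ by induction: if $d_k=1$ then $J_k=J_{k-1}$, and otherwise $J_k<N_k^u+J_{k-1}<2N_k^u$. It follows that $d_k\le\lceil n_k^u\rceil\le\min\{n_k,2n_k^u\}$.

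Allow any $d_k$ values of the digit $x_k\in\{0,\dots,n_k-1\}$ in the expansion $\sum_kx_k/N_k$. The resulting compact set is covered by the closures of $J_k$ cylinders of rank $k$. The measure with independent, uniformly distributed allowed digits gives each of them mass $1/J_k\le N_k^{-u}$. So the set has $\dim_\Phi=u$.

**Consecutive digits.** Let $E_u$ be the set with allowed digits $0,\dots,d_k-1$. It is covered by $J_{k-1}\le2N_{k-1}^u$ closed intervals of length $d_k/N_k\le2n_k^{u-1}/N_{k-1}$. Thus
$$\dim_HE_u\le\liminf_{k\to\infty}\frac{u\log N_{k-1}}{\log N_{k-1}+(1-u)\log n_k}=\ell(u).$$
By the inequality already proved, $\dim_HE_u=\ell(u)$.

**Evenly spaced digits.** Let $F_u$ be the set with allowed digits $0,g_k,\dots,(d_k-1)g_k$, where $g_k=\lfloor n_k/d_k\rfloor\ge n_k/(2d_k)$. An interval of length $r\in[1/N_k,1/N_{k-1})$ meets at most two cylinders of rank $k-1$. In each of them it meets at most $2+2rN_{k-1}d_k$ allowed children. Its mass is therefore at most
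$$\frac4{J_k}+\frac{4rN_{k-1}}{J_{k-1}}\le4N_k^{-u}+4rN_{k-1}^{1-u}\le8r^u.$$
So $\dim_HF_u=\dim_\Phi F_u=u$.

**All pairs.** Put $E_0=F_0=\{0\}$, $F_1=[0,1]$ and
$$E_1=\bigcup_{j\ge2}\big(E_{1-1/j}\cap[0,1/N_j]\big).$$
The set $E_1$ contains $0$ and is compact. For $0<u<1$, finitely many translates of $E_u\cap[0,1/N_j]$ by multiples of $1/N_j$ cover $E_u$, so this portion has the same two dimensions as $E_u$. Hence $\dim_\Phi E_1=1$ and $\dim_HE_1=\sup_j\ell(1-1/j)=\ell(1)$.

Finally, if $0\le s\le1$ and $\ell(s)\le t\le s$, the compact set $E_s\cup F_t$ has Hausdorff dimension $t$ and cylinder dimension $s$. ∎
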